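\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Zh}{\widehat{\Z}}
\newcommand{\lam}{\lambda}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\bil}[1]{\langle #1\rangle}

\begin{document}

\title{Kac--Moody tensor products and strongly polynomial algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mulmuley and Sohoni conjectured that the positivity of the Littlewood--Richardson coefficients of a symmetrizable Kac--Moody algebra can be decided in strongly polynomial time. We disprove this unconditionally. For a fixed algebra, a bounded number of field operations, comparisons and congruence tests suffices if and only if the algebra is finite-dimensional. If the Dynkin diagram is connected and properly contains an affine diagram, a bounded number of steps does not suffice even when integer parts and greatest common divisors have unit cost. This is deduced from a lower bound for separating two classes of binary quadratic forms in the same genus. The weaker conjecture of ordinary polynomial time is not decided here.
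\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Let $A=(a_{ij})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix, with Kac--Moody algebra $\mathfrak g$, simple roots $\alpha_i$ and Weyl group $W$. For dominant integral weights $\lam$ and $\mu$, the tensor product of the irreducible highest weight modules decomposes as
\[
V(\lam)\otimes V(\mu)=\bigoplus_\nu V(\nu)^{\oplus c_{\lam,\mu}^{\nu}}.
\]
Put $\lam_i=\bil{\lam,\alpha_i^\vee}$ and $\lam+\mu-\nu=\sum_i\beta_i\alpha_i$. The \emph{positivity problem} takes as input the integers $(\lam_i,\mu_i,\beta_i)_{i\in I}$ attached to a dominant triple, and asks whether $c_{\lam,\mu}^{\nu}>0$.

\subsection{}
In type $A_n$ the saturation theorem of Knutson and Tao \cite{KT} reduces this problem to linear programming \cite{DM,MS}. B\"urgisser and Ikenmeyer \cite{BI} later gave a combinatorial polynomial time algorithm. Mulmuley and Sohoni \cite{MS} observed that the linear program can be solved in \emph{strongly polynomial time} in the sense of \cite{GLS}. In particular, the number of arithmetic operations is bounded by a polynomial in the rank, whatever the size of the weights.

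They conjectured \cite[Conjecture 2]{MS} that for all symmetrizable Kac--Moody algebras the problem has a polynomial time algorithm, and even a strongly polynomial one. The difficulty they pointed to is the failure of saturation outside type $A_n$. Mulmuley and Narayanan \cite{MN} obtained a strongly polynomial algorithm in finite type, conditional on a positivity conjecture of \cite{DM}. In untwisted affine type, Ressayre \cite{Re} described the saturated tensor cone and found saturation factors.

We show that the strongly polynomial conjecture is false, for a reason unrelated to saturation.

\subsection{}\label{model}
By a \emph{tree} we mean a finite decision tree of the following kind. Starting from the input and from rational constants, it computes rational numbers using $+,-,\times,\div$. It branches according to the sign of a computed number, or to the residue of an input coordinate modulo a fixed integer. When $A$ is fixed, a strongly polynomial algorithm makes a bounded number of steps, so it unfolds into a tree. Our first result determines when such a tree exists.

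\begin{Thm}\label{ThmA}
The positivity problem for $A$ is decided by a tree if and only if $A$ is of finite type.
\end{Thm}

The ``if'' part is known, compare \cite{KM,MN}. By the ``only if'' part, the conjecture fails for every infinite-dimensional symmetrizable Kac--Moody algebra.

\subsection{}
One might hope to repair the conjecture by allowing more operations. An \emph{extended tree} is a tree which may also compute $\lfloor u\rfloor$ and $\gcd(u,u')$ in one step. Here the gcd of a finite family of rational numbers is the nonnegative generator of the group they generate. Our main result is the following.

\begin{Thm}\label{ThmB}
Suppose that $J\subset I$ is a subdiagram of affine type, joined to some vertex $v\notin J$. Then there is a dominant integral weight $\lam$ such that no extended tree both
\begin{itemize}
\item[(a)] accepts every triple $(\lam,\mu,\nu)$ with $c_{\lam,\mu}^{\nu}=1$, and
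\item[(b)] rejects every triple $(\lam,\mu,\nu)$ with $c_{N\lam,N\mu}^{N\nu}=0$ for all $N\ge1$.
\end{itemize}
Moreover, no extended tree recognizes the weights of $V(\lam)$.
\end{Thm}

The hypothesis holds for every simply-laced diagram of indefinite type, for example $E_{10}$. Because of (b), the theorem also applies to membership in the saturated tensor cone.

\subsection{}
Theorem~\ref{ThmB} comes from a statement about binary quadratic forms. Fix integers $D,m\ge1$ and set
\[
X=\{(a,b,c)\in\Z^3\mid ac-b^2=D,\ a>0\}.
\]
We regard $(a,b,c)$ as the form $as^2+2bst+ct^2$. Elementary changes of variables give the transformations
\begin{align*}
U^n(a,b,c)&=(a,\ b+na,\ c+2nb+n^2a),\\
L^n(a,b,c)&=(a+2nb+n^2c,\ b+nc,\ c).
\end{align*}
Let $\Gamma$ be the group generated by $U$ and $L^m$. We call $y_1,y_2\in X$ \emph{locally equivalent} if for every $M\ge1$ there is $\gamma\in\Gamma$ with $\gamma y_1\equiv y_2\pmod M$. For $m=1$ this means that the two forms belong to the same genus.

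\begin{Thm}\label{ThmC}
If $y_1$ and $y_2$ are locally equivalent, then no extended tree accepts all elements of $\Gamma y_1$ and rejects all elements of $\Gamma y_2$.
\end{Thm}

The closest earlier result is due to Mansour, Schieber and Tiwari \cite{MST}, who proved that no finite tree with division with remainder decides coprimality; see also \cite{DrMo}. We borrow from them the idea of eliminating integer parts by running a reduction algorithm backwards with very large quotients. Here the gcd is one of the allowed operations, so we replace coprimality by the difference between class and genus, and control the gcd by a sieve. The link between binary forms and hyperbolic root lattices goes back to Feingold and Frenkel \cite{FF}.

\subsection{}
Section~\ref{weights} recalls some facts about weights, and Section~\ref{proofA} proves Theorem~\ref{ThmA}. In Section~\ref{forms} we embed the space of binary forms in the root lattice and deduce Theorem~\ref{ThmB} from Theorem~\ref{ThmC}. The latter is proved in Sections~\ref{basic} and~\ref{generic}.

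\subsection{}
We follow the notation of \cite{K}. The root lattice is $Q$, and the invariant form is normalized so that all $(\alpha_i,\alpha_i)$ are positive even integers. Thus it is integral and even on $Q$. Division by zero in a tree returns $0$.

A statement holds for \emph{sufficiently divisible} $n$ if it holds for all positive multiples of some positive integer. In particular, this is the case if it holds for all large $n$.

\section{Tensor products and weights}\label{weights}

Let $B(\lam)$ be the crystal of $V(\lam)$. By the tensor product rule \cite{Ka}, $c_{\lam,\mu}^{\nu}$ is the number of $u\in B(\lam)$ of weight $\nu-\mu$ such that $\varepsilon_i(u)\le\mu_i$ for all $i$.

\begin{Lem}\label{wt}
Let $\lam,\mu,\nu$ be dominant integral weights.
\begin{itemize}
\item[(a)] We have $c_{\lam,\mu}^{\nu}\le\dim V(\lam)_{\nu-\mu}$, with equality if $\mu_i\ge\beta_i$ for all $i$.
\item[(b)] If $\nu-\mu\in W\lam$, then $c_{\lam,\mu}^{\nu}=1$.
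\item[(c)] The weights of $V(\lam)$ are the points of $\lam+Q$ in the convex hull of $W\lam$.
\item[(d)] If $\lam'\ne\lam$ is dominant and $(\lam',\lam')=(\lam,\lam)$, then no element of $W\lam'$ is a weight of $V(\lam)$.
\end{itemize}
\end{Lem}

\begin{proof}
An element $u$ of weight $\lam-\sum_i\beta_i\alpha_i$ has $\varepsilon_i(u)\le\beta_i$, which gives (a). In case (b) there is exactly one $u$ of weight $\nu-\mu$. It lies at an end of each of its strings, so $\varepsilon_i(u)=\max(0,\mu_i-\nu_i)\le\mu_i$.

Part (c) is \cite[Proposition 11.3(a)]{K}. By \cite[Proposition 11.4(a)]{K}, a weight of $V(\lam)$ with the same square length as $\lam$ lies in $W\lam$. Since distinct dominant weights are not conjugate, (d) follows.
\end{proof}

\section{Proof of Theorem~\ref{ThmA}}\label{proofA}

\subsection{}
Let $A$ be of finite type. By \cite{BZ}, $c_{\lam,\mu}^{\nu}$ counts the integer solutions of a fixed system of linear inequalities whose right-hand sides are linear in the input. By quantifier elimination in Presburger arithmetic, positivity is a Boolean combination of finitely many linear inequalities and congruences in the input. This can be checked by a tree.

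\subsection{}
Conversely, suppose that a tree decides positivity. Choose $\rho$ with $\rho_i=1$ for all $i$, and let $C$ be the set of $\beta\in\R^I$ such that $\rho-\sum_i\beta_i\alpha_i$ lies in the convex hull of $W\rho$. For $\beta\in\Q^I$ and sufficiently divisible $N$, consider the input
\[
\bigl(N,\ N(1+\beta_i^2+(A\beta)_i^2),\ N\beta_i\bigr)_{i\in I}.
\]
It comes from a dominant triple. By Lemma~\ref{wt}(a) and (c), it is accepted if and only if $\beta\in C$.

All residues tested by the tree on this input are $0$. The remaining tests are semialgebraic in $(N,\beta)$, and so acceptance for all large $N$ is a semialgebraic condition on $\beta$. Hence there is a semialgebraic set $S\subset\R^I$ with $S\cap\Q^I=C\cap\Q^I$. Choose a nonzero polynomial $G$ such that membership in $S$ is locally constant outside $\{G=0\}$.

The convex set $C$ lies in the nonnegative orthant, and contains $0$ and the unit vectors. In particular its interior is nonempty. Every boundary point of $C$ is therefore a limit both of rational points in $C$ and of rational points outside $C$. So $G$ vanishes on the boundary of $C$.

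This boundary contains an open subset of each coordinate hyperplane, and it is stable under the affine action of $W$ on $\R^I$. Thus $G$ vanishes on all $W$-translates of the coordinate hyperplanes, and there are only finitely many such translates. The coordinate hyperplanes meet in the single point $0$, so the orbit of $0$ is finite. This point corresponds to $\rho$, whose stabilizer is trivial. Hence $W$ is finite and $A$ is of finite type. \qed

\section{Binary forms in the root lattice}\label{forms}

\subsection{}
We first construct locally equivalent forms with prescribed ratios $b/a$.

\begin{Lem}\label{pair}
Let $m\ge1$ and let $\Omega\subset\R$ be an interval of positive length. There are integers $a>0$ and $b_1\ne b_2$ with $b_1/a,\,b_2/a\in\Omega$ such that, for infinitely many $D>0$, the triples
\[
y_j=\bigl(a,\ b_j,\ (D+b_j^2)/a\bigr),\qquad (j=1,2),
\]
are integral and locally equivalent.
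\end{Lem}

\begin{proof}
Choose distinct odd primes $p,p'$, not dividing $m$, such that $3/p+1/p'$ is less than the length of $\Omega$. Put $a=pp'$. The integers $b$ with $2b+p\equiv0\pmod{p'}$ form a progression of difference $p'$. For two consecutive terms of it, both $b/a$ and $(b+p)/a$ lie in $\Omega$. One of these two terms is prime to $p$. Call it $b_1$ and put $b_2=b_1+p$. Then $b_1$ is prime to $a$, and $a$ divides $b_2^2-b_1^2=p(2b_1+p)$. Take any $D>0$ with $D\equiv-b_1^2\pmod a$. Then $y_1,y_2\in X$ and $p'\nmid D$.

We claim that for each prime $\ell$ there are $t_1,\ldots,t_4\in\Z_\ell$ with
\begin{equation}\label{word}
y_2=U^{t_1}L^{mt_2}U^{t_3}L^{mt_4}y_1.
\end{equation}
For $\ell\ne p'$ this follows from $y_2=U^{1/p'}y_1$.

Let $\ell=p'$. Since $\ell$ is odd, unimodular forms over $\Z_\ell$ of the same rank and determinant are isometric. An isometry between $y_1$ and $y_2$ has determinant $\pm1$, and after composing with a reflection we may take it in $\SL_2(\Z_\ell)$. Over a local ring, every element of $\SL_2$ is a product of four elementary matrices of alternating types, starting with either type. As $m$ is a unit in $\Z_\ell$, the claim follows.

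Given $M$, the Chinese remainder theorem now provides integers $t_i$ for which \eqref{word} holds modulo $M$.
\end{proof}

\subsection{}
Let $J$ and $v$ be as in Theorem~\ref{ThmB}, and let $Q_J$ and $W_J$ be the root lattice and the Weyl group of $J$. Let $\delta\in Q_J$ be the positive null root. Then $(\delta,Q_J)=0$ and $(\delta,\alpha_v)<0$. Put
\[
\delta'=s_v\delta,\qquad h=-(\delta,\delta').
\]
The difference $\delta'-\delta$ is a positive multiple of $\alpha_v$, so $h$ is a positive integer.

For $e\in Q_J\otimes\Q$ define the translation
\[
t_e(\xi)=\xi+(\xi,\delta)e-\Bigl((\xi,e)+\tfrac12(e,e)(\xi,\delta)\Bigr)\delta.
\]
We have $t_et_f=t_{e+f}$. For $j\in J$ the vector $\alpha_j+6\delta$ is a real root \cite[Proposition 6.3]{K}, and a direct calculation gives
\[
s_{\alpha_j}s_{\alpha_j+6\delta}=t_{12\alpha_j/(\alpha_j,\alpha_j)}.
\]
Hence $t_e\in W$ for all $e$ in a subgroup of finite index of $Q_J$.

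Since $|J|\ge2$, we can choose a nonzero $e$ in this subgroup with $(e,\alpha_v)=0$. It is orthogonal to $\delta$ and $\delta'$, and it is not proportional to $\delta$. Thus $(e,e)=2q$ for a positive integer $q$. Put $m=qh$ and define an injective map $\iota:\Z^3\to Q$ by
\[
\iota(a,b,c)=a\,\delta'-bh\,e+cm\,\delta.
\]
The element $s_vt_es_v$ is given by the same formula as $t_e$, with $\delta'$ in place of $\delta$. The products of $\iota(a,b,c)$ with $\delta$, $\delta'$ and $e$ are $-ha$, $-hmc$ and $-2mb$, respectively. It follows that
\begin{equation}\label{iota}
t_e\circ\iota=\iota\circ U,\qquad
s_vt_es_v\circ\iota=\iota\circ L^m,
\end{equation}
and that $\iota(a,b,c)$ has square length $-2hm(ac-b^2)$.

\begin{Prop}\label{twoweights}
For a suitable $D$, there are locally equivalent $y_1,y_2\in X$ and distinct dominant weights $\lam,\lam'\in Q$ of the same square length such that
\[
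-\iota(\Gamma y_1)\subset W\lam,\qquad -\iota(\Gamma y_2)\subset W\lam'.
\]
\end{Prop}

\begin{proof}
Every real vector $\xi$ with $(\xi,\delta)<0$ is conjugate under $W_J$ to a point of
\[
C_J=\{\xi\mid(\xi,\alpha_j)\le0\text{ for all }j\in J\},
\]
see \cite[Proposition 5.8]{K}. Hence the line $\{\delta'-she\mid s\in\R\}$ is covered by countably many translates of the convex set $C_J$. So there are $w\in W_J$ and an interval $\Omega$ of positive length such that $w(\delta'-she)\in C_J$ for all $s\in\Omega$.

Apply Lemma~\ref{pair} to $\Omega$, and write $y_k=(a,b_k,c_k)$ for $k=1,2$. Then
\[
\xi_k:=w\iota(y_k)=a\,w\bigl(\delta'-(b_k/a)he\bigr)+c_km\,\delta
\]
lies in $C_J$. Only the last term depends on $D$, and $c_k$ tends to infinity with $D$. For large $D$ we therefore have $(\xi_k,\alpha_v)<0$, and $\xi_k$ is a positive combination of the $\alpha_i$ with $i\in J\cup\{v\}$. The latter implies $(\xi_k,\alpha_i)\le0$ for $i\notin J\cup\{v\}$.

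Thus $\lam=-\xi_1$ and $\lam'=-\xi_2$ are dominant. They are distinct, and both have square length $-2hmD$. The inclusions follow from \eqref{iota}.
\end{proof}

\subsection{}
\emph{Proof of Theorem~\ref{ThmB}, assuming Theorem~\ref{ThmC}.}
Take $y_1,y_2,\lam,\lam'$ as in Proposition~\ref{twoweights}. For $x\in X$ put $\xi=-\iota(x)$, choose $\mu$ with $\mu_i=1+\bil{\xi,\alpha_i^\vee}^2$, and put $\nu=\mu+\xi$. Then $\mu$ and $\nu$ are dominant, and the input attached to $(\lam,\mu,\nu)$ is a polynomial function of $x$.

If $x\in\Gamma y_1$, then $\xi\in W\lam$, and $c_{\lam,\mu}^{\nu}=1$ by Lemma~\ref{wt}(b). If $x\in\Gamma y_2$, then Lemma~\ref{wt}(d) shows that $N\xi$ is not a weight of $V(N\lam)$ for any $N\ge1$. Hence $c_{N\lam,N\mu}^{N\nu}=0$ by Lemma~\ref{wt}(a).

An extended tree of either kind described in the theorem would therefore separate $\Gamma y_1$ from $\Gamma y_2$. This contradicts Theorem~\ref{ThmC}. \qed

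\begin{example}\label{ex}
Consider the algebra of \cite{FF}, for which
\[
A=\begin{pmatrix}2&-2&0\\-2&2&-1\\0&-1&2\end{pmatrix}.
\]
We may take $J=\{1,2\}$, $v=3$ and $e=\alpha_1$, so that $m=1$. The values of $-\iota(a,b,c)$ on the simple coroots are $(2b,\,a-2b,\,c-a)$. Thus dominance is Gauss's condition $0\le2b\le a\le c$. The forms $s^2+14t^2$ and $2s^2+7t^2$ lie in the same genus, so one can take $\lam=(0,1,13)$ and $\lam'=(0,2,5)$.

For this algebra, $-\iota(r^2,rs,s^2)$ is a weight of $V(-\delta)$ if and only if $\gcd(r,s)=1$. So in this special case, a lower bound for trees with integer parts but without the gcd also follows from \cite{MST}.
\end{example}

\section{Basic sets of forms}\label{basic}

From now on $y_1,y_2\in X$ are locally equivalent. We construct a family of subsets of $X$, each of which meets both orbits.

\subsection{}
Let $R=\Q[a,b,c]/(ac-b^2-D)$. Since $D>0$, the ring $R/(a)=\Q[b,c]/(b^2+D)$ is a domain. Moreover $R[a^{-1}]=\Q[a^{\pm1},b]$. By Nagata's criterion, $R$ is a unique factorization domain. Its field of fractions is $F=\Q(a,b)$.

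A finite family $p=(p_1,\ldots,p_s)$ in $\Z[a,b,c]$ is called \emph{coprime} if its members have no common prime factor in $R$. In this case $R/(p)$ is finite-dimensional over $\Q$. Hence there is a nonzero polynomial $r\in\Z[t]$ such that
\begin{equation}\label{elim}
r(a),\ r(b),\ r(c)\in(p_1,\ldots,p_s,\ ac-b^2-D)\subset\Z[a,b,c].
\end{equation}
Taking a product, we can use the same $r$ for finitely many coprime families.

\subsection{}
Let $\Zh=\prod_\ell\Z_\ell$.

\begin{Lem}\label{adelic}
There is $\tau\in\Zh$ such that $\hat y=U^\tau y_1=(\hat a,\hat b,\hat c)$ has the following property. For every nonzero $r\in\Z[t]$, the ideal $r(\hat b)\Zh$ has finite index in $\Zh$.
\end{Lem}

\begin{proof}
Write $y_1=(a,b,c)$ and enumerate the nonzero polynomials as $r_1,r_2,\ldots$. For a prime $\ell$, let $j(\ell)$ be the largest $j\le\ell$ such that $(r_1\cdots r_j)(b+at)$ has degree less than $\ell$ and is nonzero modulo $\ell$. Then $j(\ell)$ tends to infinity with $\ell$. Choose $\tau_\ell\in\Z_\ell$ transcendental over $\Q$ such that $(r_1\cdots r_{j(\ell)})(b+a\tau_\ell)$ is a unit. For each $j$, the element $r_j(b+a\tau_\ell)$ is then nonzero for all $\ell$, and a unit for all but finitely many $\ell$.
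\end{proof}

Fix such a $\hat y$. By \eqref{elim}, for each coprime family $p$ the values $p_j(\hat y)$ generate an ideal $N_p\Zh$, where $N_p$ is a positive integer. Given $M\ge1$ and a finite set $P$ of coprime families, define $Y(M,P)$ to be the set of $x=(a,b,c)\in X$ such that
\[
x\equiv\hat y\pmod M,\qquad a,c>M,\qquad \gcd p(x)=N_p\quad(p\in P).
\]
These sets are called \emph{basic}. The intersection of two basic sets contains a basic set.

\begin{Lem}\label{meets}
Every basic set meets both $\Gamma y_1$ and $\Gamma y_2$.
\end{Lem}

\begin{proof}
Consider $Y(M,P)$, and choose $r$ satisfying \eqref{elim} for all $p\in P$. Replacing $M$ by a multiple, we may assume the following:
\begin{itemize}
\item $2mD$ and all $N_p$ divide $M$;
\item each prime dividing $M$ occurs to a higher power in $M$ than in any $N_p$;
\item each prime $\ell\nmid M$ satisfies $\ell>2\deg r$ and $r\not\equiv0\pmod\ell$.
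\end{itemize}
Let $j\in\{1,2\}$. By local equivalence there is $x=(a,b,c)\in\Gamma y_j$ with $x\equiv\hat y\pmod M$. After applying a large power of $L^M$, we have $a>M$ and $r(a)\ne0$. We look for $n$ such that $x'=U^{Mn}x=(a,b',c')$ lies in $Y(M,P)$.

For every $n$, the congruence $x'\equiv\hat y\pmod M$ shows that $\gcd p(x')$ and $N_p$ have the same valuation at each prime dividing $M$. Any other prime $\ell$ dividing $\gcd p(x')$ divides both $r(a)$ and $r(c')$, by \eqref{elim}. So we need only deal with the finitely many primes $\ell\nmid M$ which divide $r(a)$.

Such a prime is odd and does not divide both $a$ and $b$, because $\ell\nmid2D$. Thus
\[
c'=c+2bMn+aM^2n^2
\]
is a nonconstant polynomial in $n$ modulo $\ell$, and $r(c')$ is a nonzero polynomial of degree less than $\ell$. We can therefore choose $n$ modulo $\ell$ so that $\ell\nmid r(c')$. A sufficiently large $n$ satisfying these finitely many congruences also has $c'>M$.
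\end{proof}

\begin{Lem}\label{stable}
For every basic set $Y$ there is a basic set $Y'$ such that, for each $x\in Y'$, the points $U^nx$ and $L^nx$ lie in $Y$ for sufficiently divisible $n$.
\end{Lem}

\begin{proof}
Let $Y=Y(M,P)$ and choose $r$ as above. Take $Y'\subset Y$ basic such that $r(a)r(c)\ne0$ on $Y'$. The points $x$ and $U^nx$ have the same first coordinate $a$, so both $\gcd p(x)$ and $\gcd p(U^nx)$ divide $r(a)$. Since $U^nx\equiv x\pmod n$, these two numbers are equal when $r(a)$ divides $n$. The other conditions hold for large multiples $n$ of $M$. The argument for $L$ is the same, with $c$ in place of $a$.
\end{proof}

\section{Proof of Theorem~\ref{ThmC}}\label{generic}

\subsection{}
Put $g_i=U$ for odd $i$ and $g_i=L$ for even $i$. We shall run a tree on inputs of the form
\begin{equation}\label{input}
x=g_1^{n_1}g_2^{n_2}\cdots g_d^{n_d}\,y.
\end{equation}
A statement about $(y,n_d,\ldots,n_1)$ holds \emph{almost always at depth $d$} if there is a basic set $Y$ such that it holds for every $y\in Y$, for sufficiently divisible $n_d$, for sufficiently divisible $n_{d-1}$, and so on down to $n_1$. The divisibility required of $n_i$ may depend on $y,n_d,\ldots,n_{i+1}$.

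This notion is stable under finite conjunctions. By Lemma~\ref{stable}, a statement which holds almost always at depth $d$ does so at depth $d+1$ after the substitution
\begin{equation}\label{subst}
y=g_{d+1}^{n_{d+1}}y'.
\end{equation}
So we may say \emph{almost always}, meaning at all sufficiently large depths.

Let $K_d=F(n_1,\ldots,n_d)$, where the $n_i$ are indeterminates and the elements of $F$ are regarded as functions of $y$. The substitution \eqref{subst} embeds $K_d$ in $K_{d+1}$. Let $K$ be the union of these fields. The coordinates of $x$ belong to $K$. We shall prove that every operation of an extended tree stays almost always within $K$.

\subsection{}
We begin with signs.

\begin{Lem}\label{sign}
A nonzero element of $K$ is almost always defined and nonzero, with constant sign.
\end{Lem}

\begin{proof}
It suffices to treat $f\in R[n_1,\ldots,n_d]$. For large $n_1$, the sign of $f$ is that of its leading coefficient with respect to $n_1$, wherever this coefficient is nonzero. Repeating this for $n_2,\ldots,n_d$, we reduce to $f\in R$.

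Suppose that $g_{d+1}=U$, the other case being symmetric. Write $f=\sum_{j\le k}r_j(a)b^j$ with $r_j\in\Q[a^{\pm1}]$ and $r_k\ne0$. The substitution \eqref{subst} fixes $a>0$ and replaces $b$ by $b+n_{d+1}a$. On a suitable basic set, $a$ is so large that $r_k(a)$ has a constant nonzero sign. This is the sign of $f$ for large $n_{d+1}$.
\end{proof}

\subsection{}
Next we consider integer parts.

\begin{Lem}\label{floor}
For every $f\in K$, the function $\lfloor f\rfloor$ agrees almost always with an element of $K$.
\end{Lem}

\begin{proof}
Call $f$ \emph{good} if it has this property. We shall use the following observation several times. Suppose that $f=f'+u+t$ in $K$, where $f'$ is good, and almost always $u\in\Z$ and $|t|<1$. Then $f$ is good. Indeed, $z=f-u-\lfloor f'\rfloor$ agrees almost always with an element of $K$ and satisfies $-1<z<2$. By Lemma~\ref{sign}, applied to $z$ and $z-1$, its integer part is almost always constant.

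Let $f\in K_d$ and put $k=F(n_2,\ldots,n_d)$. Division of polynomials gives
\[
f=f'+n_1s(n_1)+t(n_1),
\]
where $f'\in k$, $s\in k[n_1]$, and $t\in k(n_1)$ vanishes at infinity. Once the other variables are fixed, $n_1s(n_1)$ is an integer and $|t(n_1)|<1$ for sufficiently divisible $n_1$. So it suffices to treat $f'$. Repeating this, we reduce to $f\in F=\Q(a,b)$.

By symmetry we may assume that the next two substitutions are $y=U^ny'$ and $y'=L^{n'}y''$. Write $f=H+t$, where $H\in\Q(a)[b]$ and $t$ vanishes at $b=\infty$. For sufficiently divisible $n$ we have $H(y)-H(y')\in\Z$ and $|t(y)|<1$. So it suffices to show that $H(y')$ is good.

Using $b^2=ac-D$, write $H=H_0+bH_1$ with $H_0,H_1\in\Q(a)[c]$. Separating the polynomial part of each coefficient in $\Q(a)$, we get
\[
H=S+t_0+bt_1.
\]
Here $S\in\Q[a,b,c]$, and $t_0,t_1$ are polynomials in $c$ whose coefficients are $O(1/a)$. When $y''$ is fixed and $n'$ tends to infinity, the coordinate $c>0$ of $y'$ is constant, $b$ grows linearly and $a$ grows quadratically. Hence $t_0+bt_1$ tends to $0$, and it suffices to show that $S(y')$ is good.

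The fractional part of $S(y')$ depends only on $y'$ modulo a common denominator of the coefficients of $S$. It is therefore constant on a basic set, and $S(y')$ is good.
\end{proof}

\subsection{}
It remains to treat greatest common divisors.

\begin{Lem}\label{gcd}
For $f_1,\ldots,f_s\in K$, the function $\gcd(f_1,\ldots,f_s)$ agrees almost always with an element of $K$.
\end{Lem}

\begin{proof}
We may assume that the $f_j$ lie in $K_d$ and are not all zero. With $k=F(n_2,\ldots,n_d)$, write $f_j=f\cdot p_j(n_1)$, where $f\in K_d$ and the polynomials $p_j\in k[n_1]$ have no common factor. Choose $u_j\in k[n_1]$ with $\sum_ju_jp_j=1$.

Fix values of the other variables at which all coefficients are defined, and let $N\ge1$ clear the denominators of the $u_j$. For every integer $n_1$, including $0$, the group generated by the numbers $p_j(n_1)$ contains $N$. For sufficiently divisible $n_1$ we also have $p_j(n_1)-p_j(0)\in N\Z$. Hence, almost always,
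\[
\gcd(f_1,\ldots,f_s)=|f|\,\gcd(p_1(0),\ldots,p_s(0)).
\]
By Lemma~\ref{sign}, $|f|$ agrees almost always with one of $\pm f$. Repeating this argument, we reduce to $f_1,\ldots,f_s\in F$.

As $R$ is a unique factorization domain, we can now write $f_j=f\cdot p_j$, where $f\in F$ and $p=(p_j)$ is a coprime family in $\Z[a,b,c]$. On a basic set we have $\gcd p(y)=N_p$. So the gcd of the $f_j$ is almost always $N_p|f|$.
\end{proof}

\subsection{}
We can now finish the proof. Run an extended tree on the input \eqref{input}, expressing its residue tests by integer parts and signs. By Lemmas~\ref{sign}, \ref{floor} and~\ref{gcd} and induction on the number of steps, each computed number agrees almost always with an element of $K$, and each test has almost always the same outcome. Since the tree is finite, there is a depth $d$ at which it almost always reaches one and the same leaf. Let $Y$ be the corresponding basic set.

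By Lemma~\ref{meets}, for $j=1$ and for $j=2$ we can choose $y\in Y\cap\Gamma y_j$. Then choose $n_d,\ldots,n_1$ successively to be sufficiently divisible multiples of $m$. The resulting input $x$ lies in $\Gamma y_j$ and reaches this leaf. Thus the tree gives the same answer on an element of $\Gamma y_1$ and on an element of $\Gamma y_2$. \qed

\section{Concluding remarks}

\subsection{}
We have refuted the strongly polynomial assertion of \cite[Conjecture 2]{MS}. Our arguments do not decide its other assertion, that positivity can be tested in time polynomial in the rank and the bit length of the weights. For instance, the inputs arising in Example~\ref{ex} can be decided in polynomial time by Gauss reduction. Nor do they decide whether there is a strongly polynomial algorithm for the classical series of finite type, with the rank as part of the input.

\subsection{}
Theorem~\ref{ThmA} covers all symmetrizable types, whereas Theorem~\ref{ThmB} uses the translations attached to two different null roots. We do not know whether an extended tree can decide positivity in affine type, or in an indefinite type without affine subdiagrams.

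\end{document}
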